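\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sw}{\mathbb S}
\newcommand{\Lot}{\mathbb L}
\newcommand{\B}{\mathbb B}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[Hiding supercompactness from HOD]{Finite errors hide supercompactness from HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheng, Friedman and Hamkins that a supercompact cardinal can fail to be weakly compact in $\HOD$, and that this can happen to all supercompact cardinals at once while $\HOD$ has none of its own. We code the initial segments of a Cohen set into $\HOD$ up to finite error, and change one bit to see that the Cohen set stays out. No Suslin tree forcing is used, and $\HOD$ is never computed. In the class version, $\HOD$ does not even have a strongly compact cardinal.
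\end{abstract}

\maketitle

\section{Introduction}

In this article we give a simpler proof of the main results of Cheng, Friedman and Hamkins \cite[Theorems 4 and 9]{CFH} on supercompact cardinals that are small in $\HOD$. Laver indestructibility allows one to add a Cohen set and then make any chosen set of ordinals definable, so the problem comes down to the following.

\begin{question}
What information about a Cohen function $g:\kappa\to2$ will put a $\kappa$-tree into $\HOD$ without putting in a cofinal branch?
\end{question}

Our answer is the initial segments of $g$, each taken modulo finite. They form a tree whose cofinal branches are the finite variants of $g$, and since all these variants give the same information, none of them becomes definable. Theorem~\ref{thm:one} carries this out for one supercompact cardinal. Theorem~\ref{thm:class} does so for all of them, with the $\GCH$ if desired, and removes every strongly compact cardinal from $\HOD$.

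The answer in \cite{CFH} rests on Kunen's factorization \cite{Kunen} of $\Add(\kappa,1)$ through a homogeneous Suslin tree. A later variant, used by Goldberg, Osinski and Poveda \cite{GOP}, adds a nonreflecting stationary set and then shoots a club through its complement. Either way, one defines a special forcing, proves that its generic object is Suslin or stationary, proves that the forcing which destroys this object is homogeneous, and identifies the two steps together with Cohen forcing. Lemmas~\ref{lem:tree} and~\ref{lem:flip} replace all four steps. For the class theorem, \cite{CFH} also codes the ground model, determines $\HOD$ exactly, checks that the trees acquire no branches there, and shows that this $\HOD$ has no new supercompact cardinals. The same two lemmas make these steps unnecessary as well.

The surrounding plan is taken from \cite{CFH}: Cohen forcing followed by coding, an Easton product of such forcings, the way supercompactness is preserved, and the use of $\Diamond^*$ for the $\GCH$. Sequences that cohere modulo finite, and their conflict with compactness, are classical; see Bergfalk and Lambie-Hanson \cite{BL}, who also add and trivialize such sequences by forcing. Altering a generic beyond a condition is the symmetry argument of Feferman \cite{Feferman}. The idea of excluding strongly compact cardinals from $\HOD$ by placing incompact objects above them appears in \cite{GOP}. Standard material on coding and indestructibility is collected in the appendix, most of which is needed only for the $\GCH$.

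\section{A supercompact cardinal that is not weakly compact in HOD}

For functions with the same domain, write $s=^*t$ if they differ at only finitely many places. We begin with an observation that involves no forcing.

\begin{lemma}\label{lem:tree}
Let $\lambda$ be regular and uncountable, let $g:\lambda\to2$, and let $e_\alpha:\alpha\to2$ satisfy $e_\alpha=^*g\res\alpha$ for each $\alpha<\lambda$. Suppose that an inner model $W$ of $\ZFC$ contains $\langle e_\alpha\mid\alpha<\lambda\rangle$ but not $g$. Then in $W$ the cardinal $\lambda$ is not weakly compact, and no $\delta\leq\lambda$ is strongly compact.
\end{lemma}

\begin{proof}
The tree $T=\{s\in2^{<\lambda}\mid s=^*e_{\dom s}\}$ belongs to $W$, where it has height $\lambda$ and levels of size less than $\lambda$. A cofinal branch $b:\lambda\to2$ differs from $g$ only finitely often below each $\alpha<\lambda$, and so $b=^*g$, because $\cf\lambda>\omega$. Since $g\notin W$, no such branch is in $W$. Thus the tree property fails at $\lambda$ in $W$.

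Now work in $W$ and suppose that $\delta\leq\lambda$ is strongly compact. Then the co-bounded filter on $\lambda$ extends to a countably complete ultrafilter $U$. Let $b(\xi)$ be the value of $e_\beta(\xi)$ for $U$-almost all $\beta$. As $b$ is not a branch of $T$, it disagrees with some $e_\alpha$ at every point of a countably infinite set $a$. By countable completeness, $e_\beta\res a=b\res a$ for some $\beta>\alpha$. This contradicts $e_\beta\res\alpha=^*e_\alpha$.
\end{proof}

We arrange this situation with $W=\HOD$. Fix a regular uncountable $\lambda$, and regard $\Add(\lambda,1)$ as $2^{<\lambda}$ ordered by extension. In the ground model $V$, choose a representative from each $=^*$-class in $2^{<\lambda}$, and write $\bar s$ for the representative of $s$. For a generic $g:\lambda\to2$, let
$$e(g)=\langle\,\overline{g\res\alpha}\mid\alpha<\lambda\,\rangle.$$
Changing finitely many values of $g$ does not change $e(g)$.

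Let $\R(e)$ be the usual forcing that makes such a sequence $e$ ordinal definable by coding it into the continuum function above $\lambda$ (Lemma~\ref{lem:code}). It is definable from $e$ and ${<}\lambda$-directed closed. It is also \emph{locally homogeneous}: any two conditions have extensions with isomorphic cones, and so the trivial condition decides every statement about ground model sets. Our forcing is the ${<}\lambda$-directed closed iteration
$$\Q_\lambda=\Add(\lambda,1)*\dot\R(e(\dot g)).$$
It puts $e(g)$ into $\HOD$, and the next lemma shows that it leaves $g$ out. In this section we need only the case $V'=V$.

\begin{lemma}\label{lem:flip}
If $g*H\subseteq\Q_\lambda$ is generic over a model $V'\supseteq V$ of $\ZFC$, then $g\notin\HOD^{V'[g][H]}$.
\end{lemma}

\begin{proof}
Suppose that $g$ is the $\xi$th element of $\HOD$ in its canonical well-order. By local homogeneity, the trivial condition of the coding poset forces this over $V'[g]$. It is therefore forced over $V'$ by a condition $(p,\dot 1)$ with $p\subseteq g$. Obtain $g'$ from $g$ by changing one value outside $\dom p$. Then $g'$ is $V'$-generic and $V'[g']=V'[g]$. Since $V[g']=V[g]$ and $e(g')=e(g)$, the two functions determine the same coding poset. So $g'*H$ is $V'$-generic, contains $(p,\dot1)$, and yields the same extension as $g*H$. Hence $g'$ is also the $\xi$th element of $\HOD$ in that extension, although $g'\neq g$.
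\end{proof}

\begin{theorem}\label{thm:one}
Every supercompact cardinal $\kappa$ is, in some forcing extension, still supercompact but not weakly compact in $\HOD$.
\end{theorem}

\begin{proof}
By Laver's theorem \cite{Laver}, we may first make the supercompactness of $\kappa$ indestructible by ${<}\kappa$-directed closed forcing. Now force with $\Q_\kappa$. Then $\kappa$ is still supercompact and $e(g)\in\HOD$, while $g\notin\HOD$ by Lemma~\ref{lem:flip}. Apply Lemma~\ref{lem:tree}.
\end{proof}

The same proof applies to any large cardinal property that survives $\Q_\kappa$. For instance, the coding adds no subsets to $\kappa$, so a cardinal that is measurable after $\Add(\kappa,1)$ is measurable after $\Q_\kappa$, and not weakly compact in $\HOD$.

\section{Proper class of supercompact cardinals, none in HOD}

We now treat all supercompact cardinals together. The second conclusion of Lemma~\ref{lem:tree} disposes of the supercompact cardinals of $\HOD$ without our having to locate them.

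\begin{theorem}\label{thm:class}
There is a class forcing extension in which
\begin{enumerate}
\item the supercompact cardinals are exactly those of the ground model;
\item $\HOD$ has no strongly compact cardinal, and hence no supercompact cardinal;
\item no supercompact cardinal is weakly compact in $\HOD$.
\end{enumerate}
The extension can be chosen so that both it and its $\HOD$ satisfy the $\GCH$.
\end{theorem}

\begin{proof}
Let $A$ be the class of supercompact cardinals of the ground model. Add a Cohen real, which preserves them, and then perform the global Laver preparation (Lemma~\ref{lem:prep}). From now on $V$ denotes the resulting model, in which each $\kappa\in A$ is indestructibly supercompact. We use global choice, which can be forced without adding sets, to choose the representatives $\bar s$ for all $\lambda$ at once.

Write $\hat\lambda$ for the least $\beth$-fixed point above $\lambda$, so that $\Q_\lambda\in V_{\hat\lambda}$. If $A$ is a proper class, let $C=A$. Otherwise, extend $A$ recursively to a proper class $C$, each new element being $(2^\sigma)^+$, where $\sigma$ is the supremum of $\omega$ and of $\hat\gamma$ for the earlier elements $\gamma$. Let $\P$ be the Easton-support product of the $\Q_\lambda$ for $\lambda\in C$, and write $\P\res I$ for its part with coordinates in $I$. For every $\lambda\in C$ we have:
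\begin{enumerate}
\item[(a)] $\P\res\lambda$ is $\lambda$-c.c.\ and of size at most $\lambda$, while $\P\res[\lambda,\infty)$ is ${<}\lambda$-directed closed;
\item[(b)] $\P\res(\lambda+1)$ has size less than $\hat\lambda$, while $\P\res(\lambda,\infty)$ is ${\leq}\hat\lambda$-closed.
\end{enumerate}
For (a), note that either $\lambda$ is Mahlo or $|\P\res\lambda|<\lambda$. As usual for such products, $\P$ and its subproducts preserve $\ZFC$. Let $G\subseteq\P$ be generic, with $g_\lambda*H_\lambda$ at coordinate $\lambda$.

Consider first the $\HOD$ of $V[G]$. Each $\lambda\in C$ remains regular, by (a) and Easton's lemma (Lemma~\ref{lem:easton}). We reach $V[G]$ from $V[g_\lambda][H_\lambda]$ by forcing of size at most $\lambda$, followed by forcing that adds no subsets to $\hat\lambda$, by (b). So $e(g_\lambda)\in\HOD$ by Lemma~\ref{lem:code}. On the other hand, $g_\lambda\notin\HOD$, by Lemma~\ref{lem:flip} with $V'$ the extension by all the other coordinates. Lemma~\ref{lem:tree} now says that in $\HOD$ no $\lambda\in C$ is weakly compact or has a strongly compact cardinal below it. Since $C$ is unbounded and includes $A$, this proves (2), and (3) will follow from (1).

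Next, let $\kappa\in A$ and $W=V[G\res[\kappa,\infty)]$. By indestructibility, $\kappa$ is supercompact in every $V[G\res[\kappa,\eta)]$. By (b), these models agree with $W$ up to arbitrarily high ranks, so $\kappa$ is supercompact in $W$. We handle the remaining factor $\P\res\kappa$ by the method of Kunen and Paris \cite{KP}. Given $\rho\geq\kappa$, take in $W$ a strong limit $\theta>\rho$ of cofinality at least $\kappa$, and an embedding $j:W\to M$ as in Lemma~\ref{lem:embed}. Every element of $C\cap\kappa$ is supercompact in $V_\kappa=V_\kappa^W$, so that lemma shows that $j(C\cap\kappa)$ misses $[\kappa,\theta]$. Hence
$$j(\P\res\kappa)\cong(\P\res\kappa)\times\P',$$
where $\P'$ is ${\leq}\theta$-closed in $M$ and therefore in $W$. Let $K\subseteq\P'$ be generic over $W[G\res\kappa]=V[G]$. As $j$ fixes each condition of $\P\res\kappa$, it lifts to $j:V[G]\to M[(G\res\kappa)\times K]$. The normal fine measure on $(P_\kappa\rho)^{V[G]}$ derived from $j[\rho]$ is a subset of $V[G]$ of size less than $\theta$. By Easton's lemma, $K$ adds no such sets, so the measure is in $V[G]$. Thus $\kappa$ remains supercompact.

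Conversely, the entire construction consists of a Cohen real followed by countably closed forcing. By Hamkins's theorem \cite{HamkinsApprox}, every supercompact cardinal of such an extension is supercompact in the ground model. This proves (1).

Finally we obtain the $\GCH$. Call a forcing over a model of the $\GCH$ \emph{mild} if it preserves cardinals and the $\GCH$. Any model of $\ZFC$ between the ground model and a mild extension has the same cardinals as both, and therefore also satisfies the $\GCH$. After adding the Cohen real, force the $\GCH$ by the canonical iteration, which is countably closed and preserves all supercompact cardinals \cite{Menas}. Then proceed as above, using the mild versions of the coding and the preparation (Lemmas~\ref{lem:diamond} and~\ref{lem:prep}). Each $\Q_\lambda$ is now mild, and hence so is $\P$, by Lemma~\ref{lem:mild}. Its factors $\P\res[\kappa,\eta)$ are then mild too. These are the only posets to which we applied indestructibility, so (1)--(3) hold as before.

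It remains to see that $V\subseteq\HOD^{V[G]}$, for then this $\HOD$ is an intermediate model and satisfies the $\GCH$. If $x\in V$ is a binary sequence and $\lambda\in C$ exceeds its length, then by density $x$ occurs as a block of consecutive values of $g_\lambda$. A finite variant of $x$ therefore occurs as a block in a term of $e(g_\lambda)$, and so $x\in\HOD^{V[G]}$.
\end{proof}

\section{Scope and limitations}

The last paragraph also explains why $\P$ is a product. In an iteration, each earlier Cohen set would occur as a block of $g_\lambda$, and coding $e(g_\lambda)$ would put it into $\HOD$.

We have not reproved the class theorems of \cite{CFH} for measurable, strong and weakly compact cardinals. Lemmas~\ref{lem:tree} and~\ref{lem:flip} apply at any regular uncountable cardinal, but those notions have their own preservation arguments, and the second conclusion of Lemma~\ref{lem:tree} does not exclude them below $\lambda$. In the other direction there is a real obstacle: under Woodin's $\HOD$ hypothesis, every extendible cardinal is supercompact in $\HOD$ \cite{Woodin}. See \cite{GOP} for the limits of that result.

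\section{Appendix: standard background}

The methods in this section are all known. Theorem~\ref{thm:one} uses only the first two lemmas.

\begin{lemma}[Easton; see {\cite[Chapter 15]{Jech}}]\label{lem:easton}
If $\lambda$ is regular, $\P$ is $\lambda$-c.c.\ and $\Q$ is ${<}\lambda$-closed, then every sequence of ordinals of length less than $\lambda$ in an extension by $\P\times\Q$ lies in the extension by $\P$.
\end{lemma}

The coding is McAloon's \cite{McAloon}, spaced out so that no assumption on cardinal arithmetic is needed. Using G\"odel pairing, we identify a sequence such as $e(g)$ with a function from $\lambda$ to $2$.

\begin{lemma}\label{lem:code}
For $\lambda$ regular and uncountable and $e:\lambda\to2$, there is a ${\leq}\lambda$-directed closed, locally homogeneous poset $\R(e)\in V_{\hat\lambda}$, uniformly definable from $e$, which forces $e\in\HOD$. Moreover, $e$ stays in $\HOD$ after further forcing of size at most $\lambda$, followed by any forcing that adds no subsets to $\hat\lambda$.
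\end{lemma}

\begin{proof}
For $\mu=\nu^+$ with $\nu$ an uncountable strong limit, let $\psi(\mu)$ be the statement $2^\mu=\mu^+$, and let $\Sw^1_\mu=\Add(\mu^+,1)$ and $\Sw^0_\mu=\Add(\mu,(2^\mu)^{++})$. Writing $\nu'$ for the next strong limit, we use only these facts:
\begin{enumerate}
\item[(i)] both posets are ${<}\mu$-directed closed, locally homogeneous and of hereditary size less than $\nu'$;
\item[(ii)] $\Sw_\mu^1$ forces $\psi(\mu)$, and $\Sw_\mu^0$ forces $\neg\psi(\mu)$;
\item[(iii)] the truth of $\psi(\mu)$ is unaffected by forcing of size less than $\nu$, and by forcing that adds no bounded subsets to $\nu'$.
\end{enumerate}
Let $\nu_i$ be the $i$th strong limit above $\lambda$, let $\mu_i=\nu_{i+1}^+$, and let $\R(e)$ be the full-support product $\prod_{i<\lambda}\Sw_{\mu_i}^{e(i)}$. Closure and local homogeneity hold coordinatewise.

For each $i$, the product of the factors before $i$ has size less than $\nu_{i+1}$, and the product of the others is ${\leq}\nu_{i+1}$-closed. By Easton's lemma, the $\nu_i$ remain strong limits and the $\mu_i$ remain cardinals. Forcing creates no strong limits, so $\langle\mu_i\mid i<\lambda\rangle$ has the same definition from $\lambda$ in the extension. Forcing with the $i$th factor, then the earlier ones, and then the later ones, we see from (ii) and (iii) that $\psi(\mu_i)$ holds in the extension exactly when $e(i)=1$. The further forcing in the statement changes neither the definition of the $\mu_i$ nor, by (iii), this pattern.
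\end{proof}

We shall use Magidor's observation that if $\kappa<\gamma$, where $\kappa$ is ${<}\gamma$-supercompact and $\gamma$ is supercompact, then $\kappa$ is supercompact \cite[\S22]{Kanamori}.

\begin{lemma}\label{lem:embed}
Let $\kappa$ be supercompact, and let $\theta>\kappa$ be a strong limit of cofinality at least $\kappa$. There is $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\theta$ and $M^\theta\subseteq M$, such that in $M$ the cardinal $\kappa$ is ${<}\theta$-supercompact but not $\theta$-supercompact. Consequently, no cardinal in $[\kappa,\theta]$ is supercompact in $V_{j(\kappa)}^M$.
\end{lemma}

\begin{proof}
Take the ultrapower by a normal fine measure on $P_\kappa\theta$ with $j(\kappa)$ least. The measures on $P_\kappa\rho$ for $\rho<\theta$ are in $M$ by closure. Since $\theta^{<\kappa}=\theta$, so are all functions from $P_\kappa\theta$ to $\kappa$. A normal fine measure $U$ on $P_\kappa\theta$ in $M$ would thus be one in $V$, with $j_U(\kappa)<((2^\theta)^+)^M<j(\kappa)$, contrary to minimality. For the last assertion, apply Magidor's observation in $V^M_{j(\kappa)}$.
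\end{proof}

Apart from the familiar first assertion of Lemma~\ref{lem:prep}, what follows serves only the $\GCH$ clause of Theorem~\ref{thm:class}.

\begin{lemma}\label{lem:mild}
Assume the $\GCH$. Let $\P$ be an Easton-support iteration or product, indexed by a class $D$ of regular cardinals, whose term at each $\gamma\in D$ is mild and ${<}\gamma$-closed. Suppose that $\P\res(\gamma+1)$ is always smaller than the next element of $D$. In the product case, suppose also that $\P\res\gamma$ is $\gamma$-c.c.\ and of size at most $\gamma$. Then $\P$ is mild.
\end{lemma}

\begin{proof}
We show inductively that each $\P\res\alpha$ is mild. In an iteration, adding one term preserves mildness. In a product, the term at $\gamma$ adds no ${<}\gamma$-sequences over the extension by $\P\res\gamma$. In the other order, $\P\res\gamma$ is too small to affect the cardinals above $\gamma$ or the $\GCH$ from $\gamma$ on. So $\P\res(\gamma+1)$ is mild.

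Let $\alpha$ be a limit point of $D$. By closure of the tails, and Easton's lemma in the product case, each sequence of ordinals of length less than $\alpha$ added by $\P\res\alpha$ is added by a proper initial part. So the cardinals up to $\alpha$ and the $\GCH$ below $\alpha$ are preserved. This also covers $\alpha=\mathrm{Ord}$. If $\alpha$ is regular, then $|\P\res\alpha|\leq\alpha$ and we are done. Otherwise $|\P\res\alpha|\leq\alpha^+$, which leaves only $\alpha^+$ and $2^\alpha$ to check. A collapse of $\alpha^+$ would give it cofinality less than $\alpha$, and so would occur in a proper initial part. Likewise, all $\cf(\alpha)$-sequences lie in the extension by a single proper initial part, so $2^\alpha=\alpha^{\cf\alpha}=\alpha^+$.
\end{proof}

Coding by $\Diamond^*$ is due to Brooke-Taylor \cite{BT}. We use a variant of his forcing for $\Diamond^*$ whose local homogeneity is evident. Invariance under small forcing was noted in \cite{CFH}.

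\begin{lemma}\label{lem:diamond}
Under the $\GCH$, the poset of Lemma~\ref{lem:code} can be chosen to be mild.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mild}, it suffices to satisfy (i)--(iii) with mild posets; on the $\mu_i$, full support is Easton support. For $\mu=\nu^+$, let $\psi(\mu)$ be $\Diamond^*_\mu$: there are families $D_\alpha$ of size at most $\nu$, for $\alpha<\mu$, such that every $X\subseteq\mu$ has $X\cap\alpha\in D_\alpha$ for club many $\alpha$.

This depends only on $P(\mu)$. For the rest of (iii), let $\B$ be a poset of size less than $\nu$. A $\Diamond^*_\mu$-sequence, reindexed to guess subsets of $\mu\times\B$, guesses $\{(\xi,p)\mid p\Vdash\xi\in\dot X\}$ for each name $\dot X$. Evaluating the guesses by the generic filter gives a $\Diamond^*_\mu$-sequence in the extension. Conversely, below a condition forcing that $\dot D$ is such a sequence, the families $\{x\subseteq\alpha\mid\exists p\ p\Vdash\check x\in\dot D_\alpha\}$ form one in $V$, since each new club of $\mu$ contains an old one.

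Let $\Sw^0_\mu=\Add(\mu,\mu^+)$. Under the $\GCH$ this is mild and forces $\neg\Diamond_\mu^*$ (Devlin \cite{Devlin}; see \cite[\S2]{BT} for general $\mu$).

A condition of $\Sw^1_\mu$ is a pair $(d,F)$, where $d=\langle d_\alpha\mid\alpha<\gamma\rangle$ for some $\gamma<\mu$, and where $d_\alpha\subseteq P(\alpha)$ and $F\subseteq P(\mu)$ have size at most $\nu$. Put $(d',F')\leq(d,F)$ if $d'\supseteq d$, $F'\supseteq F$, and $Y\cap\alpha\in d'_\alpha$ for all $Y\in F$ and $\alpha\in\dom d'\setminus\dom d$. Unions witness ${<}\mu$-directed closure. There are $\mu^+$ conditions and only $\mu$ stems $d$, and conditions with equal stems are compatible, so the poset is mild. Any two conditions have extensions with the same $F$ and stems of equal length, and exchanging these stems is an isomorphism of cones.

Let $\vec d=\langle d_\alpha\mid\alpha<\mu\rangle$ be the generic sequence, coded by a set $Z\subseteq\mu$. By density, each $Y\subseteq\mu$ in $V$ has $Y\cap\alpha\in d_\alpha$ for all large $\alpha$. The generic filter consists of the conditions $(\vec d\res\gamma,F)$ with $Y\cap\alpha\in d_\alpha$ for all $Y\in F$ and $\alpha\geq\gamma$, since these are pairwise compatible and include all its members.

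For infinite $\alpha$ and $y,z\subseteq\alpha$, let $N_\alpha(y,z)$ be the least level $L_\beta[y,z]$ with $\beta>\alpha$ that satisfies $\mathrm{ZF}^-$. It has size $|\alpha|$. By the $\mu^+$-c.c., any $X\subseteq\mu$ in the extension has a name coded by some $Y\subseteq\mu$ in $V$. The description of the filter lets us evaluate this name in $N_\mu(Y,Z)$, so $X\in N_\mu(Y,Z)$. Collapsing elementary substructures gives $X\cap\alpha\in N_\alpha(Y\cap\alpha,Z\cap\alpha)$ for club many $\alpha$. Hence the families
$$D_\alpha=P(\alpha)\cap\bigcup_{y\in d_\alpha}N_\alpha(y,Z\cap\alpha)$$
witness $\Diamond^*_\mu$.
\end{proof}

The last lemma is the global form of Laver's theorem \cite{Laver,Apter}, together with its $\GCH$ version (compare \cite{HamkinsLike}). We use Hamkins's lottery method \cite{HamkinsLottery}. The \emph{lottery sum} of a family of posets is their disjoint union below a new top condition.

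\begin{lemma}\label{lem:prep}
There is a countably closed class forcing after which every supercompact $\kappa$ of the ground model is supercompact and indestructible by ${<}\kappa$-directed closed set forcing. Under the $\GCH$, there is a mild countably closed class forcing that achieves this for mild ${<}\kappa$-directed closed set forcing.
\end{lemma}

\begin{proof}
We prove the second assertion; for the first, omit mildness throughout. If $\gamma$ is inaccessible and not supercompact, let $f(\gamma)$ be the least $\theta\geq\gamma$ for which it is not $\theta$-supercompact. Otherwise let $f(\gamma)=\omega$. By Magidor's observation, supercompact cardinals are closed under $f$. Let $\Lot$ be the Easton-support iteration that forces, at each inaccessible $\gamma$ closed under $f$, with the lottery sum of the mild ${<}\gamma$-directed closed posets in the current $H_{f(\gamma)}$. It is mild by Lemma~\ref{lem:mild}. Let $G\subseteq\Lot$ be generic, and let $\kappa$ be supercompact in $V$.

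First let $\Q$ be mild and ${<}\kappa$-directed closed in $V[G_\kappa]$, and let $K\subseteq\Q$ be generic. Given $\rho\geq\kappa$ with $\Q\in H_{\rho^+}$, take $\theta>\rho$ and $j:V\to M$ as in Lemma~\ref{lem:embed}. Then $j(f)(\kappa)=\theta$, and $M[G_\kappa]$ has the same $H_\theta$ as $V[G_\kappa]$. So $\Q$ occurs in the lottery at stage $\kappa$ of $j(\Lot_\kappa)$, and the next nontrivial stage is beyond $\theta$. Choose $\Q$ in this lottery, use $K$ there, and force with the rest of $j(\Lot_\kappa)$ to lift $j$ to $V[G_\kappa]$. The set $j[K]$ belongs to $M[j(G_\kappa)]$, where it is directed and of size less than $j(\kappa)$. Force with $j(\Q)$ below a lower bound for it, and lift $j$ to $V[G_\kappa][K]$. These two extra steps are ${\leq}\theta$-closed in $M[G_\kappa][K]$, which is closed under $\theta$-sequences in $V[G_\kappa][K]$. The derived measure on $P_\kappa\rho$ therefore lies in $V[G_\kappa][K]$, and $\kappa$ is supercompact there.

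Now let $\Q$ be mild and ${<}\kappa$-directed closed in $V[G]$. Given $\rho\geq\kappa$, choose a strong limit $\theta>\rho$ of $V[G]$ with $\Q\in H_\theta$. The iteration beyond stage $\theta$ is ${\leq}\theta$-closed, so $\Q$ belongs to $V[G_{\theta+1}]$ and has the same properties there. The previous paragraph applies to the stages in $[\kappa,\theta]$ followed by $\Q$. By Easton's lemma the remaining stages add no $\theta$-sequences over that extension, and so they preserve the $\rho$-supercompactness of $\kappa$.
\end{proof}

\begin{thebibliography}{GOP24}

\bibitem[Apt98]{Apter}
A.~W. Apter, Laver indestructibility and the class of compact cardinals, \emph{J. Symbolic Logic} 63 (1998), 149--157.

\bibitem[BL19]{BL}
J.~Bergfalk and C.~Lambie-Hanson, The cohomology of the ordinals I: basic theory and consistency results, arXiv:1902.02736.

\bibitem[BT09]{BT}
A.~D. Brooke-Taylor, Large cardinals and definable well-orders on the universe, \emph{J. Symbolic Logic} 74 (2009), 641--654.

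\bibitem[CFH15]{CFH}
Y.~Cheng, S.-D. Friedman and J.~D. Hamkins, Large cardinals need not be large in HOD, \emph{Ann. Pure Appl. Logic} 166 (2015), 1186--1198; arXiv:1407.6335.

\bibitem[Dev79]{Devlin}
K.~J. Devlin, Variations on $\Diamond$, \emph{J. Symbolic Logic} 44 (1979), 51--58.

\bibitem[Fef65]{Feferman}
S.~Feferman, Some applications of the notions of forcing and generic sets, \emph{Fund. Math.} 56 (1965), 325--345.

\bibitem[GOP24]{GOP}
G.~Goldberg, J.~Osinski and A.~Poveda, On the optimality of the HOD dichotomy, arXiv:2411.03558.

\bibitem[Ham98]{HamkinsLike}
J.~D. Hamkins, Destruction or preservation as you like it, \emph{Ann. Pure Appl. Logic} 91 (1998), 191--229.

\bibitem[Ham00]{HamkinsLottery}
J.~D. Hamkins, The lottery preparation, \emph{Ann. Pure Appl. Logic} 101 (2000), 103--146.

\bibitem[Ham03]{HamkinsApprox}
J.~D. Hamkins, Extensions with the approximation and cover properties have no new large cardinals, \emph{Fund. Math.} 180 (2003), 257--277.

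\bibitem[Jec03]{Jech}
T.~Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem[Kan03]{Kanamori}
A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem[KP71]{KP}
K.~Kunen and J.~B. Paris, Boolean extensions and measurable cardinals, \emph{Ann. Math. Logic} 2 (1971), 359--377.

\bibitem[Kun78]{Kunen}
K.~Kunen, Saturated ideals, \emph{J. Symbolic Logic} 43 (1978), 65--76.

\bibitem[Lav78]{Laver}
R.~Laver, Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing, \emph{Israel J. Math.} 29 (1978), 385--388.

\bibitem[McA71]{McAloon}
K.~McAloon, Consistency results about ordinal definability, \emph{Ann. Math. Logic} 2 (1971), 449--467.

\bibitem[Men76]{Menas}
T.~K. Menas, Consistency results concerning supercompactness, \emph{Trans. Amer. Math. Soc.} 223 (1976), 61--91.

\bibitem[Woo10]{Woodin}
W.~H. Woodin, Suitable extender models I, \emph{J. Math. Log.} 10 (2010), 101--339.

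\end{thebibliography}

\end{document}
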